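\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\besov}{B^{-d/2}_{\infty,\infty}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\fhat}{\hat f_{\Phi}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem*{Maintheorem}{Main Theorem}

\numberwithin{equation}{section}

\title{An Elementary Proof of the Rates of Frame-constrained\\ Total Variation Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Del \'Alamo, Li and Munk showed that minimizing total variation under a frame constraint is minimax optimal, up to logarithms, for estimating bounded $BV$ functions in white noise, in every dimension and for every $L^q$-risk with $1\leq q<\infty$. Their proof rests on the interpolation theorem of Cohen, Dahmen, Daubechies and DeVore. We give a short proof that uses no interpolation theorem. The upper bound comes from integrating one pointwise inequality, and the lower bound from one family of step functions. The same argument applies in all dimensions. It lowers the logarithmic factor in dimension one from $(\log n)^2$ to $\log n$, and it also covers dictionaries of unsmoothed indicator functions.
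\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a real function $f$ on the torus $\Td=\Rd/\Zd$ is observed in Gaussian white noise,
\begin{equation}\label{eq:model}
 dY(x)=f(x)\,dx+\frac{\sigma}{\sqrt n}\,dW(x),\qquad x\in\Td,
\end{equation}
with $\sigma>0$ known. We assume that $f$ is bounded and has bounded variation, so that for some $L>0$ it lies in
\begin{equation*}
 BV_L:=\big\{g\in BV\cap L^\infty\ \big|\ \|g\|_{L^\infty}\leq L,\ |g|_{BV}\leq L\big\}.
\end{equation*}
\citet{ALM} determined the minimax $L^q$-risk over this class up to logarithmic factors, and showed that a family of total variation (TV) estimators attains it. The purpose of this paper is to prove their theorem by elementary means.

\subsection*{Multiscale total variation estimators}

Take a countable dictionary $\Phi=\{\phi_\omega\,|\,\omega\in\Omega\}$ of unit vectors in $L^2$ and finite sets $\Omega_n\subset\Omega$. With $Y_\omega:=\int\phi_\omega\,dY$, the estimator in question is
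\begin{equation}\label{eq:est}
 \fhat\in\underset{g\in BV}{\operatorname{argmin}}\ |g|_{BV}\quad\text{subject to}\quad \|g\|_{L^\infty}\leq\log n,\quad \max_{\omega\in\Omega_n}\big|\langle\phi_\omega,g\rangle-Y_\omega\big|\leq\gamma_n,
\end{equation}
where
\begin{equation}\label{eq:gamma}
 \gamma_n:=\kappa\sigma\sqrt{\frac{2\log\#\Omega_n}{n}},\qquad\kappa>1.
\end{equation}
If no function meets the constraints, $\fhat:=0$. Throughout we write
\begin{equation*}
 p:=1+\frac2d,\qquad \vartheta_q:=\min\Big\{\frac1{d+2},\frac1{dq}\Big\}=\frac{1}{d\max\{p,q\}}.
\end{equation*}

\begin{Maintheorem}[Informal]
Suppose that the coefficients with respect to $\Phi$ control the Besov norm $\besov$ (Assumption~\ref{ass}) and that $\kappa$ is large enough. Then for all $d\geq1$ and $q\in[1,\infty)$ the $L^q$-risk of $\fhat$ over $BV_L$ is $O(n^{-\vartheta_q}\log n)$, and no estimator has risk of smaller order than $n^{-\vartheta_q}$.
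\end{Maintheorem}

Here is the idea of the upper bound. Let $g=\fhat-f$ be the error and $g_j$ its approximation at resolution $2^{-j}$. The constraint makes $g_j$ uniformly small, $|g_j|\leq\frac12\varepsilon2^{jd/2}$ with $\varepsilon$ of order $n^{-1/2}\log n$. Minimality of the total variation makes $g_j$ close to $g$ on average, $\|g-g_j\|_{L^1}\leq C2^{-j}$. At a point where $|g|$ is just above $\varepsilon2^{jd/2}$, at least half of $|g|$ must therefore come from $g-g_j$. This gives
\begin{equation}\label{eq:idea}
 |g|^{p}\leq\varepsilon^{p}+4\,\varepsilon^{2/d}\sum_{j<J}2^j\,|g-g_j|
\end{equation}
pointwise. Since $|g|\leq2\log n$, only $J=O(\log n)$ scales occur. Each summand has a bounded integral, so $\|g\|_{L^p}^p\leq C\varepsilon^{2/d}\log n\leq Cn^{-1/d}(\log n)^p$. This is the claimed rate for $q=p$, logarithm included, and the other values of $q$ follow at once.

\subsection*{Related work}

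TV regularization originates with \citet{ROF}. Optimal rates over $BV$ in dimension one are due to \citet{MvG} and \citet{DJ}. For signals on grids of higher dimension see \citet{HR} and \citet{SWT}. Minimizing a smoothness functional under a multiscale constraint, and bounding the error by interpolation, goes back to \citet{Nem}.

The closest work is \citet{ALM}, whose arXiv version we use for numbering. Their upper bound for $d\geq2$ is deduced from
\begin{equation}\label{eq:CDDD}
 \|g\|_{L^p}\leq C\,\|g\|_{\besov}^{2/(d+2)}\,\|g\|_{BV}^{d/(d+2)}.
\end{equation}
They obtain it from a periodic version of the theorem of \citet{CDDD}, which relies on fine weak-$\ell^1$ estimates for wavelet coefficients of $BV$ functions, followed by the Littlewood--Paley embedding $B^0_{p,p}\subset L^p$. That embedding fails for $d=1$, where a second argument is used and a further logarithm is lost. The extension to inverse problems by \citet{AM} takes the same route.

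The most direct proof of inequalities like \eqref{eq:CDDD} that we know is that of \citet{Ledoux}; see also \citet{KP} and \citet{CO}. It begins with a weak-type estimate. To reach the strong norm, it then truncates $g$ between pairs of levels, adds up the gradients of the truncations, and absorbs the remaining tail into the left-hand side.

Choosing the scale according to the size of $|g(x)|$, as in \eqref{eq:idea}, is an old device. We take it from Ledoux's weak-type estimate, and it is in the spirit of the pointwise bounds of \citet{Hedberg}. Our observation is that nothing beyond this first step is needed. Summing over scales crudely costs a factor $J^{1/p}$. The proof in \citet{ALM} already pays the same factor $(\log n)^{1/p}$, because it bounds $\|g\|_{BV}$ in \eqref{eq:CDDD} by $C\log n$. Our argument involves only the seminorm $|g|_{BV}$, which is at most $2L$. Hence \eqref{eq:CDDD} can be dropped with no loss in the theorem.

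The remaining ingredients are known, and we prove them in full. The reduction to a deterministic problem is that of \citet{ALM}, and Lemma~\ref{lem:approx} is a textbook estimate. The lower bound uses the method of \citet{Assouad}. Perturbing $m^{d-1}$ out of $m^d$ cells when $q$ is large is an idea from \citet{ALM}, who work with wavelets and refer to \citet{HKPT} for small $q$. With indicator functions, one computation handles both ranges.

\subsubsection*{Organization of the paper}

Section~\ref{sec:results} contains the precise statements and an example. Both theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:summary} comments on the scope of the method. The Appendix proves Lemma~\ref{lem:approx} and treats the example.

\subsubsection*{Notation}

Function spaces are taken over $\Td$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2$. We write $|B|$ for the Lebesgue measure of a set $B$, $\lceil x\rceil$ for the least integer not smaller than $x$, and $Z$ for a standard normal variable. Constants $C$ may depend on $d$, $L$, $\sigma$, $\kappa$, the wavelet basis and the constants of Assumption~\ref{ass}. They never depend on $n$, $q$, $j$, $f$ or $g$.

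\section{Results}\label{sec:results}

\subsection{Basic definitions}

The space $BV$ consists of those $g\in L^1$ for which
\begin{equation}\label{eq:TV}
 |g|_{BV}:=\sup\Big\{\int g\,\operatorname{div}H\ \Big|\ H\in C^1(\Td;\Rd),\ |H|\leq1\Big\}
\end{equation}
is finite.

Fix a periodized tensor-product Daubechies basis of regularity $S>\max\{1,d/2\}$. It is an orthonormal basis of $L^2$ made up of the constant $1$ and the functions
\begin{equation*}
 \psi_{j,k,e}(x)=2^{jd/2}\sum_{z\in\Zd}\psi_e\big(2^j(x+z)-k\big),\qquad j\geq0,\quad k\in\{0,\ldots,2^j-1\}^d,\quad e\in\{0,1\}^d\setminus\{0\},
\end{equation*}
where each $\psi_e$ is bounded and compactly supported in $\Rd$. The only Besov norm we need is
\begin{equation*}
 \|g\|_{\besov}:=\max\Big\{|\langle 1,g\rangle|,\ \sup_{j,k,e}|\langle\psi_{j,k,e},g\rangle|\Big\}.
\end{equation*}
Other sufficiently regular bases define equivalent norms \citep[Section~4.3]{GN}, so the choice affects only the constant in \eqref{eq:compat} below. For $j\geq0$ put
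\begin{equation*}
 D_jg:=\sum_{k,e}\langle\psi_{j,k,e},g\rangle\,\psi_{j,k,e},\qquad P_jg:=\langle1,g\rangle+\sum_{0\leq l<j}D_lg .
\end{equation*}

\subsection{Main result}

The hypothesis on the dictionary is the one made by \citet{ALM}.

\begin{assumption}\label{ass}
The functions $\phi_\omega$ have unit $L^2$-norm, and $cn^{\Gamma}\leq\#\Omega_n\leq Q(n)$ for some $c,\Gamma>0$ and some polynomial $Q$. Moreover, there is a constant $C_\Phi$ such that
\begin{equation}\label{eq:compat}
 \|g\|_{\besov}\leq C_\Phi\Big(\max_{\omega\in\Omega_n}|\langle\phi_\omega,g\rangle|+\frac{\|g\|_{L^\infty}}{\sqrt n}\Big)\qquad\text{for all }n\text{ and all }g\in L^\infty .
\end{equation}
\end{assumption}

\begin{theorem}\label{thm:upper}
Let $d\geq1$, $L>0$ and $\kappa>1$, and let Assumption~\ref{ass} hold. There is a constant $C$ such that the following hold for every $n\geq\max\{2,e^L\}$.
\begin{itemize}
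\item[a)] With probability at least $1-(\#\Omega_n)^{1-\kappa^2}$,
\begin{equation*}
 \sup_{f\in BV_L}\|\fhat-f\|_{L^q}\leq C\,n^{-\vartheta_q}\log n\qquad\text{for all }q\in[1,\infty).
\end{equation*}
\item[b)] If $\kappa^2\geq1+\frac{1}{(d+2)\Gamma}$, then
\begin{equation*}
 \sup_{f\in BV_L}\mathbb{E}\,\|\fhat-f\|_{L^q}\leq C\,n^{-\vartheta_q}\log n\qquad\text{for all }q\in[1,\infty).
\end{equation*}
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $d\geq1$, $L>0$, $n\geq1$ and $q\in[1,\infty]$, with $\vartheta_\infty:=0$,
\begin{equation*}
 \inf_{\hat f}\ \sup_{f\in BV_L}\mathbb{E}\,\|\hat f-f\|_{L^q}\geq\frac1{14}\min\Big\{\sigma,\frac L{2d}\Big\}\,n^{-\vartheta_q},
\end{equation*}
the infimum being over all estimators in the model \eqref{eq:model}.
\end{theorem}

\begin{remark}
These statements contain Theorems~1 and~2 of \citet{ALM}. The logarithmic factor there is $(\log n)^{3-\min\{d,2\}}$, which equals ours for $d\geq2$ and is larger for $d=1$. The case $q=\infty$ of Theorem~\ref{thm:lower} recovers their observation that uniformly consistent estimation in $L^\infty$ is impossible.
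\end{remark}

\subsection{Examples}

\citet{ALM} verify Assumption~\ref{ass} for smooth wavelet bases, for smoothed indicators of cubes, and for wavelets combined with curvelets or shearlets. Their introductory example uses plain indicators of dyadic squares, to which that verification does not apply. Our proof treats such dictionaries directly.

\begin{proposition}\label{prop:cubes}
Theorem~\ref{thm:upper} remains true if \eqref{eq:compat} is replaced by the requirement that $\{\phi_\omega\,|\,\omega\in\Omega_n\}$ contain $|B|^{-1/2}1_B$ for every dyadic cube $B\subseteq[0,1)^d$ with $|B|\geq1/n$.
\end{proposition}

The number of these cubes lies between $2^{-d}n$ and $2n$, so they form an admissible dictionary by themselves, with $\Gamma=1$. The proof is in Section~\ref{app:cubes}.

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}

For $n\geq2$ let $J:=\lceil d^{-1}\log_2n\rceil$, so that $2^{Jd}\geq n$ and $1\leq J\leq3\log n$. The following proposition takes the place of the interpolation inequality \eqref{eq:CDDD}.

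\begin{proposition}\label{prop:key}
Let $M>0$, and let $g,g_0,\ldots,g_{J-1}$ be measurable functions on $\Td$ such that
\begin{equation}\label{eq:hyp}
 \|g\|_{L^\infty}\leq M,\qquad \|g_j\|_{L^\infty}\leq\frac{M}{2\sqrt n}\,2^{jd/2}\quad(0\leq j<J),\qquad \sum_{j=0}^{J-1}2^j\,\|g-g_j\|_{L^1}\leq M.
\end{equation}
Then $\|g\|_{L^q}\leq5M\,n^{-\vartheta_q}$ for every $q\in[1,\infty)$.
\end{proposition}

\begin{proof}
Put $\varepsilon:=M/\sqrt n$, so that $|g|\leq\varepsilon2^{Jd/2}$. For almost every $x$ with $|g(x)|>\varepsilon$ there is then a $j\in\{0,\ldots,J-1\}$ with
\begin{equation*}
 \varepsilon\,2^{jd/2}<|g(x)|\leq\varepsilon\,2^{(j+1)d/2}.
\end{equation*}
The left inequality gives $|g_j(x)|\leq|g(x)|/2$, hence $|g(x)|\leq2|g(x)-g_j(x)|$. The right inequality gives $|g(x)|^{2/d}\leq\varepsilon^{2/d}2^{j+1}$. Multiplying these two bounds, we find that almost everywhere
\begin{equation*}
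 |g|^p\leq\varepsilon^p+4\,\varepsilon^{2/d}\sum_{j=0}^{J-1}2^j\,|g-g_j| ,
\end{equation*}
where the first term accounts for the points with $|g(x)|\leq\varepsilon$. Integration yields
\begin{equation*}
 \|g\|_{L^p}^p\leq\varepsilon^{2/d}(\varepsilon+4M)\leq5M^p\,n^{-1/d}.
\end{equation*}
For $q\leq p$ the claim follows from $\|g\|_{L^q}\leq\|g\|_{L^p}$. For $q>p$ it follows from $\|g\|_{L^q}^q\leq M^{q-p}\|g\|_{L^p}^p\leq5M^qn^{-1/d}$.
\end{proof}

We will take $g_j=P_jg$. The two bounds needed for this are proved from the definitions in Section~\ref{app:approx}.

\begin{lemma}\label{lem:approx}
For $g\in BV\cap L^\infty$ and $j\geq0$,
\begin{equation*}
 \|P_jg\|_{L^\infty}\leq C\,2^{jd/2}\,\|g\|_{\besov},\qquad \|g-P_jg\|_{L^1}\leq C\,2^{-j}\,|g|_{BV}.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of part a) of Theorem~\ref{thm:upper}]
Each $\int\phi_\omega\,dW$ is standard normal, and $\mathbb{P}(|Z|>t)\leq e^{-t^2/2}$ for $t\geq0$. By \eqref{eq:gamma} and the union bound, the event
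\begin{equation*}
 A_n:=\Big\{\max_{\omega\in\Omega_n}\frac{\sigma}{\sqrt n}\Big|\int\phi_\omega\,dW\Big|\leq\gamma_n\Big\}
\end{equation*}
has probability at least $1-(\#\Omega_n)^{1-\kappa^2}$. It depends on neither $f$ nor $q$.

Suppose that $A_n$ occurs, and let $f\in BV_L$. Since $L\leq\log n$, the function $f$ meets both constraints in \eqref{eq:est}. Thus $\fhat$ meets them too, and $|\fhat|_{BV}\leq|f|_{BV}$. The error $g:=\fhat-f$ therefore satisfies
\begin{equation}\label{eq:error}
 \|g\|_{L^\infty}\leq2\log n,\qquad |g|_{BV}\leq2L,\qquad \max_{\omega\in\Omega_n}|\langle\phi_\omega,g\rangle|\leq2\gamma_n\leq C\,\frac{\log n}{\sqrt n},
\end{equation}
where the last step uses $\#\Omega_n\leq Q(n)$ and $n\geq2$. By \eqref{eq:compat}, $\|g\|_{\besov}\leq Cn^{-1/2}\log n$. Lemma~\ref{lem:approx} now gives
\begin{equation*}
 \|P_jg\|_{L^\infty}\leq C\,\frac{\log n}{\sqrt n}\,2^{jd/2},\qquad \sum_{j=0}^{J-1}2^j\,\|g-P_jg\|_{L^1}\leq CJ\leq C\log n .
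\end{equation*}
So \eqref{eq:hyp} holds with $g_j=P_jg$ and $M=C\log n$, and Proposition~\ref{prop:key} gives the claim.
\end{proof}

\begin{proof}[Proof of part b) of Theorem~\ref{thm:upper}]
The bound $\|\fhat-f\|_{L^q}\leq2\log n$ holds always, including when the feasible set is empty. By the condition on $\kappa$,
\begin{equation*}
 \mathbb{P}(A_n^c)\leq(cn^\Gamma)^{1-\kappa^2}\leq C\,n^{-1/(d+2)}\leq C\,n^{-\vartheta_q}.
\end{equation*}
Splitting the expectation over $A_n$ and $A_n^c$, and using part a) on $A_n$, completes the proof.
\end{proof}

\subsection{Minimax rate over $BV$}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{The alternatives.} Let $b:=\min\{\sigma,L/(2d)\}$, and choose $m$, $N$ and $a$ by
\begin{align*}
 m&=\lceil n^{1/(d+2)}\rceil, & N&=m^d, & a&=b/m &&\text{if }q\leq p,\\
 m&=\lceil n^{1/d}\rceil, & N&=m^{d-1}, & a&=b &&\text{if }q>p.
\end{align*}
In both cases, using $\lceil x\rceil\leq2x$ for $x\geq1$,
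\begin{equation}\label{eq:params}
 aNm^{1-d}=b,\qquad a\sqrt{n/m^d}\leq\sigma,\qquad a\,(N/m^d)^{1/q}\geq\tfrac12\,b\,n^{-\vartheta_q}.
\end{equation}
Divide $[0,1)^d$ into cubes of side $1/m$, pick $N$ of them, $B_1,\ldots,B_N$, and call their union $U$. For $\theta\in\{-1,1\}^N$ set
\begin{equation*}
 f_\theta:=a\sum_{i=1}^N\theta_i\,1_{B_i}.
\end{equation*}
The divergence theorem gives $|1_{B_i}|_{BV}\leq2d\,m^{1-d}$. Hence $|f_\theta|_{BV}\leq2db\leq L$ and $\|f_\theta\|_{L^\infty}=a\leq L$, that is, $f_\theta\in BV_L$.

\textbf{Guessing one sign.} Draw $\theta$ uniformly at random, and observe \eqref{eq:model} with $f=f_\theta$. Given the other signs, the statistic $T_i:=\int_{B_i}dY$ is normal with mean $\theta_iam^{-d}$ and variance $\sigma^2m^{-d}/n$. By the Cameron--Martin formula, the likelihood ratio of $\theta_i=1$ against $\theta_i=-1$ is $\exp(2anT_i/\sigma^2)$. So the sign of $T_i$ is the guess of $\theta_i$ with the least error probability. By \eqref{eq:params}, every guess is therefore wrong with probability at least
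\begin{equation*}
 \mathbb{P}\Big(Z>\frac a\sigma\sqrt{n/m^d}\Big)\geq\mathbb{P}(Z>1)>\frac17 .
\end{equation*}

\textbf{Conclusion.} Given an estimator $\hat f$, guess $\theta_i=1$ if $\int_{B_i}\hat f\geq0$ and $\theta_i=-1$ otherwise. A wrong guess forces $\int_{B_i}|\hat f-f_\theta|\geq a|B_i|$. Summing over $i$ gives $\mathbb{E}\int_U|\hat f-f_\theta|\geq a|U|/7$, where the expectation includes the average over $\theta$. By H\"older's inequality on $U$,
\begin{equation*}
 \sup_{f\in BV_L}\mathbb{E}\,\|\hat f-f\|_{L^q}\geq|U|^{1/q-1}\,\mathbb{E}\int_U|\hat f-f_\theta|\geq\frac a7\,|U|^{1/q}\geq\frac b{14}\,n^{-\vartheta_q},
\end{equation*}
using $|U|=N/m^d$ and \eqref{eq:params}.
\end{proof}

\section{Summary and outlook}\label{sec:summary}

The near-optimality of \eqref{eq:est} depends on two properties of the error. Its coarse approximations are uniformly small, and they approximate it in $L^1$ to first order in the scale. Proposition~\ref{prop:key} turns these two properties into the rate, whichever approximation scheme is used.

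The argument bypasses \eqref{eq:CDDD} and does not reprove it, since the sum over scales carries a factor $J$. This costs nothing in Theorem~\ref{thm:upper}. It would matter at $q=p$ and $d\geq2$ for the modified estimator in which the constraint $\|g\|_{L^\infty}\leq\log n$ is replaced by a known constant bound. Remark~2 of \citet{ALM} records smaller powers of $\log n$ for that variant, which we have not treated. We have also made no attempt to close the logarithmic gap between Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:approx}}\label{app:approx}

We first recall why $\|g(\cdot+h)-g\|_{L^1}\leq|h|\,|g|_{BV}$ for $h\in\Rd$. Given $u\in C^1$ with $|u|\leq1$, the field $H(x):=-h\int_0^1u(x-sh)\,ds$ satisfies $|H|\leq|h|$ and $\operatorname{div}H=u(\cdot-h)-u$. So by \eqref{eq:TV},
\begin{equation*}
 \int\big(g(\cdot+h)-g\big)\,u=\int g\,\operatorname{div}H\leq|h|\,|g|_{BV},
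\end{equation*}
and we take the supremum over $u$. Integrating over $h$ shows that for every $r>0$
\begin{equation}\label{eq:osc}
 \iint_{\operatorname{dist}(x,y)\leq r}|g(y)-g(x)|\,dy\,dx\leq\int_{|h|\leq r}\|g(\cdot+h)-g\|_{L^1}\,dh\leq C\,r^{d+1}\,|g|_{BV},
\end{equation}
where $\operatorname{dist}$ is the distance on $\Td$.

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Since the $\psi_e$ are bounded and compactly supported,
\begin{equation}\label{eq:overlap}
 \sum_{k,e}|\psi_{l,k,e}(x)|\leq2^{ld/2}\sum_e\sum_{z\in\Zd}|\psi_e(2^lx-z)|\leq C\,2^{ld/2}.
\end{equation}
Thus $\|D_lg\|_{L^\infty}\leq C2^{ld/2}\|g\|_{\besov}$. Summing over $l<j$ and adding $|\langle1,g\rangle|$ gives the first bound.

The operator $D_l$ has kernel $K_l(x,y)=\sum_{k,e}\psi_{l,k,e}(x)\psi_{l,k,e}(y)$. By \eqref{eq:overlap}, $|K_l|\leq C2^{ld}$. By compact support, $K_l$ vanishes when $\operatorname{dist}(x,y)>C2^{-l}$. Since the wavelets are orthogonal to constants,
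\begin{equation*}
 D_lg(x)=\int K_l(x,y)\big(g(y)-g(x)\big)\,dy .
\end{equation*}
Hence \eqref{eq:osc} yields $\|D_lg\|_{L^1}\leq C2^{-l}|g|_{BV}$. The series $g-P_jg=\sum_{l\geq j}D_lg$ converges in $L^2$, and so in $L^1$. Summing over $l\geq j$ gives the second bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cubes}}\label{app:cubes}

The derivation of \eqref{eq:error} did not use \eqref{eq:compat}. For $j<J$ let $g_j$ be equal, on each dyadic cube $B$ of side $2^{-j}$, to the mean of $g$ over $B$. These cubes have $|B|=2^{-jd}>1/n$, so \eqref{eq:error} gives
\begin{equation*}
 \|g_j\|_{L^\infty}=2^{jd/2}\max_B\big|\langle|B|^{-1/2}1_B,g\rangle\big|\leq C\,\frac{\log n}{\sqrt n}\,2^{jd/2}.
\end{equation*}
For $x\in B$ we have $|g(x)-g_j(x)|\leq2^{jd}\int_B|g(x)-g(y)|\,dy$. So \eqref{eq:osc} with $r=\sqrt d\,2^{-j}$ gives $\|g-g_j\|_{L^1}\leq C2^{-j}|g|_{BV}$. Thus \eqref{eq:hyp} holds with $M=C\log n$, and the rest of the proof of Theorem~\ref{thm:upper} is unchanged. \qed

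\end{document}
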